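# Nonlinearity tests with guaranteed level for short and noisy time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct surrogate data by passing a time series through two random, almost all-pass filters. The resulting rank test has its nominal size, up to an explicit and negligible error, at finite length, for every discriminating statistic and every stationary Gaussian process. Each surrogate takes nearly linear time, with no model fitting or iteration. With one fixed statistic, the test is consistent against every weakly mixing non-Gaussian process of finite variance, including mixing chaotic signals in Gaussian noise of any strength. A second version, based on convex programming, has a finite-length level guarantee and is consistent when the data have passed through an unknown monotone measurement function. Abrupt changes of spectrum are also detected.

---

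An irregular signal may come from nonlinear dynamics or from linearly filtered noise, and the two explanations lead to very different models. The decision must often be made from a single record that is short, noisy and strongly correlated. A claimed detection is then only as good as the confidence level attached to it.

The usual tool is the method of surrogate data [1,2]. It addresses two null hypotheses on a series $s_1,\dots,s_l$:

- $H_G$: $s$ is a stationary Gaussian process.
- $H_M$: $s_t=h(Z_t)$, with $Z$ stationary Gaussian and $h$ unknown and strictly monotone.

De Domenico and Latora [3] proposed a fast discriminator, the kurtosis of autoregressive residuals (ARK). They calibrated it with iterated amplitude-adjusted Fourier transform (IAAFT) surrogates, and assessed its size and power numerically. However, Fourier surrogates are exact for *circular* Gaussian processes [4], and can miss the nominal level because of end mismatch or long coherence times [5,6]. Amplitude adjustment has further artefacts [7,8].

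Other approaches solve parts of the problem. Surrogates without Fourier transforms were proposed in Ref. [9], and exact constrained surrogates exist for parametric families of independent samples [10]. The random projection test [11] detects general departures from joint Gaussianity, but its level is asymptotic, it assumes short memory, and it does not allow for $h$. The recent ordinal test of Ref. [12] allows for $h$, but is also asymptotic and detects only broken symmetries. We know of no earlier test, for either hypothesis, that combines a finite-length level guarantee over all spectra with consistency against all mixing alternatives.

In this Letter we give such a test for each hypothesis. The level guarantees allow long memory, nearly unit roots and spectral lines. Under $H_G$ they apply to any discriminator, including ARK and the nonlinear prediction error. Several ingredients are borrowed. Making copies exchangeable by one backward and many forward random steps is due to Besag and Clifford [13], and we use the form given for permutations by Ramdas *et al.* [14]. Bounding the size by the distance to an exchangeable experiment appears in Ref. [15]. Our statistic combines projections, as in Ref. [11], with a Shapiro–Francia-type score [16].

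For a vector $z$, let $\|z\|_p^p$ be the *average* of $|z_t|^p$, and write $\|z\|=\|z\|_2$. Fix integers $q,\kappa\ge1$. Draw $j_1,j_2,j_3$ independently and uniformly from $\{-q,\dots,q\}$, and set

$$
(Dz)_t=\frac12\sum_{u=1}^3\left(z_{t+j_u}-z_{t-j_u}\right),\qquad G=\sum_{r=0}^{\kappa}\frac{D^r}{r!}. \tag{1}
$$

Let $\bar G$ be the same filter with $-D$ in place of $D$. Both preserve constants and involve lags up to $K=\kappa q$. The transfer function of $D$ is $\mathrm i\varphi$, with $\varphi(\theta)=\sum_u\sin(j_u\theta)$. By Taylor's theorem, the transfer function $\hat G$ satisfies

$$
|\hat G-e^{\mathrm i\varphi}|\le\delta:=\frac{3^{\kappa+1}}{(\kappa+1)!},\qquad \big||\hat G|^2-1\big|\le\varepsilon:=2\delta+\delta^2. \tag{2}
$$

We assume throughout that $8K<l$ and $\varepsilon^2l\le1/2$.

Draw independent filters $G_0,\dots,G_N$, independently of the data, and put $A_i=G_i\bar G_0$. The series $A_is$ can be computed on the window $I=\{2K+1,\dots,l-2K\}$, of length $n=l-4K$. Since $A_0$ has transfer function $|\hat G_0|^2$, it almost reproduces its input:

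$$
\|A_0z-z_I\|\le\sqrt2\,\varepsilon\|z\|. \tag{3}
$$

The test of $H_G$ therefore has four steps:

1. Choose the lag range $q$, a discriminator $T$ and a size $\alpha$ with $\alpha(N+1)$ an integer. Take $\kappa$ large enough that $\varepsilon\sqrt{\alpha l}$ is negligible.
2. Filter backwards once, obtaining $v=\bar G_0s$.
3. Filter forwards $N+1$ times. The series $G_0v$ stands for the data, and $G_1v,\dots,G_Nv$ are the surrogates.
4. Rank $T(G_0v)$ among all $N+1$ values, breaking ties at random. Reject if it falls in a prescribed set of $\alpha(N+1)$ ranks.

***Null models.*** The size of the test is almost independent of both the process and the discriminator.

**Theorem 1.** *For every stationary Gaussian process and every measurable $T$,*

$$
|P(\text{reject})-\alpha|\le\varepsilon\sqrt{\alpha l}.
$$

*Proof.* Let $\mu$ and $\Sigma$ be the mean vector and covariance matrix of $l-2K$ consecutive samples. Given $G_0$, the vector $v$ is Gaussian with mean $\mu$ and a covariance $\Sigma'$ obtained by multiplying the spectral measure by $|\hat G_0|^2$. By (2),

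$$
(1-\varepsilon)\Sigma\preceq\Sigma'\preceq(1+\varepsilon)\Sigma .
$$

Thus the two matrices have the same range, and on it the eigenvalues $\lambda_r$ of $\Sigma^{-1}\Sigma'$ lie in $[1-\varepsilon,1+\varepsilon]$.

Let $P_0$ be the experiment in which $v\sim\mathcal N(\mu,\Sigma)$ is independent of all the filters. Under $P_0$, the series $G_0v,\dots,G_Nv$ are independent and identically distributed (i.i.d.) given $v$, so $P_0(\text{reject})=\alpha$. The likelihood ratio $\Lambda=dP/dP_0$ is that of the two Gaussian laws of $v$. A Gaussian integral gives

$$
E_0[\Lambda^2\mid G_0]=\prod_r\left(1-(\lambda_r-1)^2\right)^{-1/2}\le(1-l\varepsilon^2)^{-1/2}\le1+l\varepsilon^2 .
$$

By the Cauchy–Schwarz inequality, $|E_0[(\Lambda-1)\mathbf 1_{\rm reject}]|\le\sqrt{l\varepsilon^2\alpha}$. ∎

For example, $l=1024$, $q=4$ and $\kappa=13$ retain $n=816$ samples and give $\varepsilon<1.1\times10^{-4}$. A nominal 5% test then has size between 4.92% and 5.08%, whatever the spectrum. With $\kappa=17$ the error is below $10^{-6}$. The discriminator may include the selection of an autoregressive order or an embedding, provided the same rule is applied to every series.

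***Nonlinear time series.*** Let $\xi$ be a standard Gaussian variable, with distribution function $\Phi$. For a square-integrable $U$ with quantile function $Q_U$, define

$$
\psi(U)=\int_0^1Q_U(u)\,\Phi^{-1}(u)\,du=\max E[U\xi].
$$

The maximum is over all couplings, and is attained only when $U$ is a nondecreasing function of $\xi$. For a vector, $\psi$ is evaluated on the empirical distribution and costs one sort. It is convex on vectors, positively homogeneous, and unchanged by adding a constant. It is also 1-Lipschitz for the Wasserstein distance $W_2$, which is the $L^2$ distance between quantile functions, and hence for $\|\cdot\|$.

List as $a_1,a_2,\dots$ all finite filters with rational coefficients whose absolute values sum to one. Allow repetitions, so that $a_r$ spans at most $r$ samples. For $m\le n/2$, our discriminator is

$$
T(y)=\sum_{r=1}^m2^{-r}\psi(a_ry), \tag{4}
$$

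and we reject for its lowest ranks. By (2), each map $z\mapsto T(A_iz)$ is Lipschitz with constant

$$
L=(1+\varepsilon)\sqrt{l/(n-m)}\le2(1+\varepsilon).
$$

All limits below are for $l\to\infty$ with $N$ fixed, $q,\kappa,m\to\infty$ and $(K+m)/l\to0$. One choice is $q=\lceil\sqrt l\,\rceil$ and $\kappa=m=\lceil\ln l\rceil$.

For a function $f$ of a stationary process, let $f^{[t]}$ be its time shift by $t$. The process is *weakly mixing* if $H^{-1}\sum_{t=1}^H|\mathrm{Cov}(f,g^{[t]})|\to0$ for all bounded $f,g$. This includes observations of any mixing deterministic system, with no condition on the rate of mixing.

**Theorem 2.** *If $s$ is weakly mixing, has finite variance and is not a Gaussian process, the test based on (4) rejects with probability tending to one.*

The reason is that a surrogate sample behaves like a weighted sum of independent copies of a data sample. For $i\ge1$, the transfer function of $A_i$ is within $\varepsilon$ of

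$$
e^{\mathrm i(\varphi_i-\varphi_0)}=\sum_{k\in\mathbb Z^6}c_k\,e^{\mathrm i(k\cdot j)\theta},\qquad c_k=\prod_{u=1}^6J_{k_u}(1). \tag{5}
$$

Here $j$ is uniform on $\{-q,\dots,q\}^6$ and the $J_r$ are Bessel functions. We have $\sum|c_k|<\infty$, $\sum c_k^2=1$ and $\max|c_k|<1$. Write $U^*=\sum_kc_kU^{(k)}$, where the $U^{(k)}$ are independent copies of $U$. The first lemma is a form of Tanaka's inequality [17].

**Lemma 1.** *$\psi(U^*)\ge\psi(U)$, with equality only if $U$ is Gaussian or constant.*

*Proof.* Write $U^{(k)}=f(\xi_k)$, with $f$ nondecreasing and $\xi_k$ independent standard Gaussians. Then $\xi=\sum c_k\xi_k$ is standard Gaussian and $E[U^*\xi]=\psi(U)$. This proves the inequality.

Equality forces $U^*=g(\xi)$ for some function $g$. Expand $f$ and $g$ in Hermite polynomials and equate the components in the $r$th Wiener chaos:

$$
g_r\,\mathrm{He}_r(\xi)=f_r\sum_kc_k\mathrm{He}_r(\xi_k).
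$$

Take $r\ge2$ and $k\ne k'$ with $c_kc_{k'}\ne0$. Multiply by $\mathrm{He}_{r-1}(\xi_k)\xi_{k'}$ and take expectations. This gives $g_r\,r!\,c_k^{r-1}c_{k'}=0$. Hence $g_r=0$, then $f_r=0$, and $f$ is affine. ∎

**Lemma 2.** *If $(U_t)$ is weakly mixing with finite variance, then in probability $\psi(A_0U)\to\psi(U_0)$, and $\psi(A_iU)\to\psi(U_0^*)$ for $i\ge1$.*

*Proof.* The first limit follows from (3) and the ergodic theorem. For the second we use a multiparameter form of Furstenberg's theorem [18]. For a finite set $S\subset\mathbb Z^6\setminus\{0\}$ and bounded $f_k$,

$$
\operatorname*{avg}_{j}\ \prod_{k\in S}f_k^{[k\cdot j]}\longrightarrow\prod_{k\in S}Ef_k\quad\text{in }L^2\text{ as }q\to\infty. \tag{6}
$$

We recall the proof, by induction on $|S|$. By linearity and the induction hypothesis, we may assume that one $f_k$ has mean zero. Call the product $P_j$. Replacing $P_j$ by the average of $P_{j+b}$ over $b\in\{1,\dots,H\}^6$ changes the left side by $O(H/q)$. In $E[P_{j+b}P_{j+b'}]$, shift time by $-k_0\cdot j$ for some $k_0\in S$. This leaves $|S|-1$ factors depending on $j$. Jensen's inequality and the induction hypothesis then give

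$$
\limsup_{q\to\infty}E\Big(\operatorname*{avg}_jP_j\Big)^2\le\operatorname*{avg}_{b,b'}\ \prod_{k\in S}E\Big[f_k\,f_k^{[k\cdot(b-b')]}\Big].
$$

The lag $k\cdot(b-b')$ is $O(H)$ and takes each value with probability at most $1/H$. Weak mixing of the mean-zero factor makes the right side vanish as $H\to\infty$. This proves (6). After taking expectations, (6) also holds when $0\in S$.

Changing a transfer function by at most $\eta$ changes $\psi$ by at most $\eta(EU_0^2)^{1/2}$ in mean. Clipping $U$ at a high level also has a uniformly small effect, and both operations perturb $U_0^*$ only slightly in $L^2$. We may therefore assume that $U$ is bounded, and replace $A_iU$ by $V_t=\sum_{k\in S}c_kU_{t+k\cdot j}$ with $S$ finite. It then suffices to prove convergence of the empirical moments of $V$.

Each power of $V_t$ is a linear combination of products $M_t=\prod_{k\in S}U_{t+k\cdot j}^{p_k}$. Put $\mu=\prod_kEU_0^{p_k}$. By (6), averaging over both $j$ and the process,

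$$
EM_0\to\mu,\qquad E[M_0M_t]\to\prod_kE[U_0^{p_k}U_t^{p_k}].
$$

By weak mixing, the last expression tends to $\mu^2$ in Cesàro mean over $t$. So the average of $M_t$ over a block of length $H$ tends to $\mu$ in $L^2$ when first $q\to\infty$ and then $H\to\infty$. Split $I$ into such blocks and a remainder of fewer than $H$ terms. Stationarity and the triangle inequality show that the average over $I$ tends to $\mu$, which is the value for independent copies. ∎

*Proof of Theorem 2.* Filters commute, so Lemma 2 applies to each process $a_rs$. The terms of (4) with $r>r_0$ contribute at most $2^{-r_0}L\|s\|$. Hence, for $i\ge1$, in probability,

$$
T(A_is)-T(A_0s)\to\sum_{r\ge1}2^{-r}\left[\psi\big((a_rs)_0^*\big)-\psi\big((a_rs)_0\big)\right]. \tag{7}
$$

By Lemma 1, every term is nonnegative. If all vanished, every rational linear combination of samples would be Gaussian. By continuity so would every real one, and $s$ would be a Gaussian process. The limit is therefore positive, and the data take the lowest rank with probability tending to one. ∎

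***Unknown measurement function.*** Under $H_M$, amplitude adjustment substitutes an estimate for the hidden series $Z$, with an uncontrolled error. We instead use the surrogates to obtain a confidence band for $Z$.

Fix $C>0$. Let $\mathcal K$ consist of the vectors $z_t=f(s_t)$, with $f$ nondecreasing, such that

$$
\sum_{t=1}^lz_t=0,\qquad\psi(z_I)=1,\qquad\|z\|_4\le C .
$$

All these vectors are sorted by the same permutation, so $\psi(z_I)$ is *linear* on them. Consequently the sets

$$
\mathcal K_i=\{z\in\mathcal K:\ \psi(A_iz)\le1+\sqrt2\,\varepsilon C\},\qquad i=1,\dots,N,
$$

are convex and compact. Call $z$ *feasible* if it belongs to their union. Let $z_t^-$ and $z_t^+$ be the smallest and largest feasible values of $z_t$, each found by $N$ convex programs. Set $y=(z^++z^-)/2$ and $R=\|z^+-z^-\|/2$.

We never reject a constant series. Otherwise we reject $H_M$ if no vector is feasible, or if

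$$
T(A_0y)+2LR<\min_{1\le i\le N}T(A_iy). \tag{8}
$$

This rule depends only on the ranks of the data.

**Theorem 3.** *Put $\alpha=1/(N+1)$.*

*(a) Under $H_M$, for every spectrum and every $h$,*

$$
P(\text{reject})\le2\alpha+2\varepsilon\sqrt{\alpha l}+58\,C^{-4/5}.
$$

*(b) If $s$ is weakly mixing, has a continuous marginal distribution and violates $H_M$, then $P(\text{reject})\to1$. No moments are required.*

With $C=10^6$, the last term in (a) is below $10^{-3}$. The tolerance $\varepsilon C$ decreases faster than exponentially in $\kappa$.

*Proof of (a).* Replacing $Z$ by $-Z$ if necessary, take $h$ increasing. Let $d(k)$ be the standard deviation of $Z_k-Z_0$, and let $\omega=d(k_0)$ be its maximum over $1\le k\le n/2$. If $\omega=0$, the series is constant. Otherwise put $z=(Z-\langle Z\rangle)/\psi(Z_I)$, where $\langle Z\rangle$ is the sample mean.

We first bound $P(z\notin\mathcal K)$. Since $d$ is subadditive and $n>l/2$, we have $d(k)\le4\omega$ for all $k<l$. Thus

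$$
E\|Z-\langle Z\rangle\|_4^4\le3(4\omega)^4=768\,\omega^4 .
$$

Chebyshev's integral inequality on the two halves of $(0,1)$ shows that $\psi$ is at least $\sqrt{2/\pi}$ times the mean absolute deviation from the median. There are at least $n/2$ pairs $(t,t+k_0)$ in $I$, and each index occurs in at most two. Therefore

$$
\psi(Z_I)\ge\tfrac14\sqrt{2/\pi}\ \operatorname*{avg}_{t,\,t+k_0\in I}|Z_{t+k_0}-Z_t| .
$$

If $\psi(Z_I)\le\eta\omega$, at least half of these increments are at most $8\sqrt{\pi/2}\,\eta\omega$ in absolute value. Each is that small with probability at most $8\eta$. Two applications of Markov's inequality, with $\eta=3C^{-4/5}$, give

$$
P(z\notin\mathcal K)\le16\eta+768(C\eta)^{-4}\le58\,C^{-4/5}.
$$

Now apply Theorem 1 to $Z$, once with $\psi$ and once with $T$. Neither ranking changes when $Z$ is replaced by $z$. Outside an event of probability at most $2\alpha+2\varepsilon\sqrt{\alpha l}$, there are $i,i'\ge1$ with

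$$
\psi(A_iz)\le\psi(A_0z),\qquad T(A_{i'}z)\le T(A_0z).
$$

If also $z\in\mathcal K$, the first inequality and (3) make $z$ feasible, so $\|z-y\|\le R$. The second gives $T(A_{i'}y)\le T(A_0y)+2LR$, and the test does not reject. ∎

*Proof of (b).* Let $F$ be the marginal distribution function and $x_t=\Phi^{-1}(F(s_t))$. The process $x$ is weakly mixing with standard Gaussian marginals. It is not a Gaussian process, since $s$ would then satisfy $H_M$. We show that the band shrinks to $x$ whenever a feasible vector exists.

Let $\mathcal F$ be the set of nondecreasing $f$ with $Ef(\xi)=0$ and $Ef(\xi)^4\le C^4$. By Helly's theorem and uniform integrability, it is compact for the norm $|f|=(Ef(\xi)^2)^{1/2}$. For $z\in\mathcal K$, the function $f_z=Q_z\circ\Phi$ lies in $\mathcal F$. For any fixed nondecreasing $f$ with $|f|<\infty$, the vectors $z$ and $f(x)$ are sorted alike, so $\|z-f(x)\|$ is the $W_2$ distance between their empirical laws. The ergodic theorem gives

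$$
\sup_{z\in\mathcal K}\Big|\,\|z-f(x)\|-|f_z-f|\,\Big|\le W_2\big(f(x),f(\xi)\big)\to0. \tag{9}
$$

Apply (9) and Lemma 2 to the members of an arbitrarily fine finite net of $\mathcal F$. The maps $f\mapsto\psi(f(\xi))$ and $f\mapsto\psi(f(\xi)^*)$ are 1-Lipschitz on $\mathcal F$. Hence, uniformly on $\mathcal K$ and in probability,

$$
\psi(z_I)-\psi(f_z(\xi))\to0,\qquad\psi(A_iz)-\psi(f_z(\xi)^*)\to0\quad(i\ge1).
$$

Feasible vectors thus satisfy $\psi(f_z(\xi))=1+o(1)$ and $\psi(f_z(\xi)^*)\le1+o(1)$. By Lemma 1, only the identity can satisfy these relations exactly in $\mathcal F$. Compactness gives $|f_z-\mathrm{id}|\to0$ uniformly over feasible $z$, and (9) gives $\|z-x\|\to0$.

For monotone functions, convergence in $L^2$ to a continuous function implies pointwise convergence. So the upper and lower envelopes of the feasible $Q_z$ both tend pointwise to $\Phi^{-1}$. Monotonicity and $\|z\|_4\le C$ also give the square-integrable bound

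$$
|Q_z(u)|\le C\min(u,1-u)^{-1/4}. \tag{10}
$$

By dominated convergence, $R\to0$ and hence $\|y-x\|\to0$ in probability. The limit (7) for $x$ is positive, so the Lipschitz property of $T$ yields (8) with probability tending to one. ∎

***Noisy time series.*** Measurement noise could in principle turn a nonlinear signal into a process satisfying $H_M$. Gaussian noise without spectral lines cannot do so for a bounded signal.

**Corollary.** *Let $s=x+e$, where $x$ is bounded, weakly mixing and not i.i.d. Let $e$ be independent centred stationary Gaussian noise, of any positive variance and with any atomless spectral measure. Then both tests reject with probability tending to one.*

*Proof.* A Gaussian process with atomless spectral measure is weakly mixing, and so is a product of weakly mixing systems. Thus $s$ is weakly mixing, and its marginal density is smooth and positive. It remains to exclude $H_M$.

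Rescale so that $\mathrm{Var}\,e_t=1$, and let $|x_t|\le B$. Under $H_M$, the process $Z_t=g(s_t)$, with $g=\Phi^{-1}\circ F$, would be Gaussian. Since $\Phi(v-B)\le F(v)\le\Phi(v+B)$, we have $|g(v)-v|\le B$ and $|Z_t-e_t|\le2B$. The Gaussian variables $Z_0+Z_k$ and $e_0+e_k$ differ by a bounded amount, so comparison of their tails shows that their variances agree. Hence $Z$ and $e$ have the same correlations.

If these all vanish, $s$ and $e$ are i.i.d. Dividing characteristic functions shows that $x$ is i.i.d., a contradiction.

Otherwise choose a lag $k$ with nonzero correlation. Its modulus is below one, because the spectral measure has no atoms. Let $\Omega$ be the inverse covariance matrix of $(e_0,e_k)$, so that $\Omega_{12}\ne0$. Compute the density $p$ of $(s_0,s_k)$ first as a convolution and then by a change of variables:

$$
\begin{aligned}
\partial_2\ln p(v_1,v_2)&=-\Omega_{12}v_1-\Omega_{22}v_2+O(1),\\
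\partial_2\ln p(v_1,v_2)&=-\big[\Omega_{12}g(v_1)+\Omega_{22}g(v_2)\big]g'(v_2)+\frac{g''(v_2)}{g'(v_2)} .
\end{aligned}
$$

The $O(1)$ term is a conditional mean of $\Omega_{12}x_0+\Omega_{22}x_k$. Dividing by $v_1\to\infty$ gives $g'\equiv1$. Then $\mathrm{Var}\,s_t=1$ and $x$ is constant, again a contradiction. ∎

An example is the logistic map $x_{t+1}=4x_t(1-x_t)$, under its arcsine invariant law, observed in white Gaussian noise. This series is uncorrelated, so the autoregressive coefficients of any fixed order tend to zero. ARK therefore converges to the marginal kurtosis, a quantity that IAAFT surrogates preserve by construction. The corollary shows that both of our tests detect this signal at every noise level.

***Nonstationary time series.*** The same surrogates detect abrupt changes. Let $\Gamma(y)$ be the largest absolute difference between the averages of $y_t^2$ on two adjacent windows of length $w$. Use the discriminator $T'(y)=-\sum_{r\le m}2^{-r}\Gamma(a_ry)$, again rejecting for the lowest ranks. Its size is controlled by Theorem 1.

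**Theorem 4.** *Suppose that $s$ switches at time $\tau$ between two independent centred stationary Gaussian processes with different bounded spectral densities, and that $\tau/l$ converges to a point of $(0,1)$. If $w/\ln l\to\infty$ and $w/q\to0$, the test based on $T'$ rejects with probability tending to one.*

*Proof.* Given the filters, $a_rA_is$ is a centred Gaussian vector whose covariance matrix has uniformly bounded norm. By Bernstein's inequality for weighted sums of squared Gaussians, a window average deviates from its mean by more than a fixed $\eta>0$ with probability at most $2e^{-c(\eta)w}$. A union bound lets us replace squared samples by their variances in every window. In particular, all values of $\Gamma$ are uniformly bounded with probability tending to one, so it suffices to treat each fixed $r$.

Apart from boundedly many points, the variance of $(a_rs)_t$ is a step function $\sigma^2(t)$, with one jump of size $\Delta_r\ge0$. Thus $\Gamma(a_rA_0s)\to\Delta_r$.

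For $i\ge1$, truncate (5) to a finite set $S$. This changes all variances by a uniformly small amount. With probability $1-O(w/q)$, the offsets $k\cdot j$ for $k\in S$ are more than $2w$ apart. Covariances at such lags tend to zero by the Riemann–Lebesgue lemma. Apart from boundedly many points, the variance profile is therefore

$$
\sum_{k\in S}c_k^2\,\sigma^2(t+k\cdot j)+o(1).
$$

Two adjacent windows contain at most one of its jumps. Letting $S$ grow, we get $\Gamma(a_rA_is)\le\Delta_r\max_kc_k^2+o(1)$ in probability. The spectra differ, so some $\Delta_r$ is positive, and $\max c_k^2<1$ completes the proof. ∎

Two restrictions on the alternatives are unavoidable for any test that keeps its level over all spectra.

First, weak mixing cannot be replaced by ergodicity. Add white Gaussian noise to a sinusoid with uniform phase, amplitude $a>0$ and frequency an irrational multiple of $\pi$. The process is ergodic, and violates $H_M$ by the argument of the corollary. If $a$ is drawn from a Rayleigh law, however, the process becomes stationary Gaussian. The power averaged over $a$ is thus at most the level, and cannot tend to one for every $a$.

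Second, no such test that ignores additive constants can have power above its level against a Gaussian random walk. At fixed $l$, the increments of the walk are a limit in total variation of those of stationary first-order autoregressions.

We finally count operations. By Horner's rule, each surrogate costs $O(\kappa l)$. A choice $\kappa=O(\ln l/\ln\ln l)$ makes the error in Theorem 1 smaller than any prescribed inverse power of $l$. With $m=\lceil\ln l\rceil$, the whole test of $H_G$ costs $O(Nl\ln^2l)$, surrogates included.

The test of $H_M$ is slower, because it solves convex programs. It suffices to solve them on a grid of equally spaced ranks whose number grows arbitrarily slowly, and to fill in the band by monotonicity and (10). The wider band still contains every feasible vector and still shrinks pointwise, so Theorem 3 continues to hold.

In this Letter we have replaced the numerical calibration of Ref. [3] by level guarantees that hold at finite length for every spectrum, with or without an unknown measurement function. We have also replaced residual kurtosis by a statistic that is consistent against all weakly mixing alternatives, under finite variance or a continuous marginal respectively. The power results are asymptotic. We report no simulations, and do not claim higher power than ARK at a particular length. Our result on nonstationarity concerns $H_G$ and abrupt changes, and does not cover slow drifts. As with Fourier surrogates, a linear process driven by non-Gaussian noise generally counts as an alternative, so a rejection does not by itself establish determinism.
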